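\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\partial}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\let\ge=\geqslant
\let\le=\leqslant
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Tight Circle Bundles over Non-Orientable Surfaces]
{Tight Contact Structures on Circle Bundles over Non-Orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A contact structure on a $3$-manifold is tight if it contains no overtwisted disc.
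Giroux and Honda classified the tight contact structures on circle bundles over closed orientable surfaces.
We classify the co-oriented tight contact structures on all oriented circle bundles
over closed non-orientable surfaces of negative Euler characteristic.
The universally tight structures are described by multicurves and by higher spin structures on the base.
The number of the remaining isotopy classes, which is unbounded for an orientable base, is either zero or two.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it contact structure} on an oriented $3$-manifold we mean a co-oriented plane field $\xi=\ker\alpha$
with $\alpha\wedge d\alpha>0$.
We write $-\xi$ for the same plane field with the opposite co-orientation.
A contact structure is {\it overtwisted} if some embedded disc is tangent to it along its boundary, and {\it tight} otherwise.
Overtwisted structures are classified by homotopy theory~\cite{El89},
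while the tight structures are known only for special families of manifolds.

\medskip
A tight structure is {\it universally tight} if its lift to the universal cover is tight,
and {\it virtually overtwisted} if its lift to some finite cover is overtwisted.
The fundamental group of a circle bundle over a surface is residually finite,
so that every tight structure on such a manifold has exactly one of these two properties.

\medskip
For circle bundles over closed {\it orientable} surfaces the classification
is due to Giroux~\cite{Gi01} and Honda~\cite{Ho2}.
If the base has genus $g\ge2$ and the Euler number is $e<2g-2$,
there are $2g-3-e$ virtually overtwisted isotopy classes.
For large positive~$e$ there are virtually overtwisted structures without symplectic fillings, see~\cite{LS}.
For Seifert manifolds with an orientable base see~\cite{Gh}, \cite{Ma} and the recent work~\cite{CM1, CM2}.

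\medskip
Less is known for a non-orientable base.
Giroux~\cite{Gi01} determined which bundles carry a plane field of contact type transverse to the fibres
(such a plane field is never co-orientable).
The general finiteness theorems of~\cite{CGH} apply,
and the fillings of the unit cotangent bundle were studied in~\cite{LO}.
To our knowledge the classification problem itself has remained open.

\medskip
Let $N$ be a closed connected non-orientable surface of genus~$h\ge3$ and Euler characteristic $\chi=2-h$.
Let $V\to N$ be a circle bundle with oriented total space and Euler number~$e$,
the sign being chosen so that the unit cotangent bundle has $e=-\chi$.
We prove that the following is a complete list, without repetitions,
of the isotopy classes of tight contact structures on~$V$:
\begin{enumerate}[$\bullet$]
\item
For any~$e$, and for each isotopy class of multicurves $\Ga\subset N$
which are dual to~$w_1(N)$ and have no contractible components,
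there are two universally tight classes~$\pm\xi_\Ga$.
\item
If $ne=-\chi$ for a positive integer~$n$, there are universally tight structures tangent to the fibres.
Their classes form a torsor over $H_1(N,\Z)\cong\Z^{h-1}\oplus\Z/2\Z$.
\item
If $e<-\chi$, there are exactly two virtually overtwisted classes.
They are Stein fillable and contactomorphic, but not homotopic as plane fields.
\end{enumerate}
We also give the classification up to diffeomorphism.
Here the second family reduces to one class for odd~$n$
and to two classes, separated by an Arf invariant, for even~$n$.
Plane fields which are not co-orientable are not considered.
We also leave out the cases $h\le2$, in which $V$ is a torus bundle, a spherical manifold or $\R P^3\#\R P^3$
and other methods apply, see~\cite{Gi00, Ho2, GLS}.

\medskip
Our normal forms are obtained by the convex surface methods of~\cite{Gi01, Ho2}.
The classification, however, cannot be read off from the orientation cover of~$N$, and two further arguments are needed.
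The first shows that no universally tight structure~$\xi$ on~$V$ is isotopic to~$-\xi$,
although in the tangent case the lifts of~$\xi$ and~$-\xi$ are isotopic.
The second treats a virtually overtwisted structure as a tangent structure with singular points
and moves these points around~$N$.
The effect of such a motion is computed by means of winding numbers of simple closed curves,
which obey the same rule under Dehn twists as the functions studied in~\cite{HJ} and the Arf functions of~\cite{NP1}.

\medskip
Section~\ref{sec-prelim} fixes the notation and recalls the facts that we need about convex surfaces.
In section~\ref{sec-models} we construct the universally tight structures and tell them apart.
In section~\ref{sec-normal} we bring an arbitrary tight structure into a normal form.
The main theorems are stated and proved in section~\ref{sec-class}.

\section{Circle Bundles and Convex Surfaces}

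\label{sec-prelim}

\subsection{Circle Bundles over Non-Orientable Surfaces}

Let $p:V\to N$ be as in the introduction and let $w=w_1(N)$.
For $U\subset N$ we put $V_U=p^{-1}(U)$.
We fix a reduction of the structure group to~$O(2)$.
A {\it bundle map} is an orientation-preserving diffeomorphism that maps fibres isometrically to fibres.
Every isotopy of~$N$ lifts to an isotopy through bundle maps.

\medskip
A {\it chart} over an oriented subsurface~$U$ is a bundle map $U\times S^1\to V_U$ over~$U$.
Here $S^1=\R/2\pi\Z$ has the coordinate~$\theta$.
Reversing the orientation of~$U$ reverses the direction of~$\theta$.
On a disc we use a complex coordinate $z=x+iy$ and put $\psi=\arg z$.

\begin{mydef}
Let $D\subset N$ be a closed disc with a chart.
Choose a section of~$V$ over the complement of the interior of~$D$.
The {\it Euler number}~$e$ of~$V$ is the degree of the $\theta$-coordinate of this section along~$\dd D$.
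\end{mydef}

The Euler number determines $V$ up to a bundle map over~$\id_N$.
In particular every diffeomorphism of~$N$ lifts to a bundle map of~$V$.
We denote by $S\to N$ the orientation cover, by $\tau$ its deck transformation
and by $\tilde V\to S$ the induced bundle.
The surface~$S$ has genus $h-1\ge2$, and $\tilde V$ is a principal circle bundle.

\begin{lem}
\label{lem-fibre}
The class~$f$ of a fibre has order two in $H_1(V,\Z)$.
\end{lem}

\begin{proof}
The group $\pi_1(V)$ has generators $a_1,\dots,a_h,f$
and relations $a_ifa_i^{-1}=f^{-1}$ and $a_1^2\cdots a_h^2=f^{\pm e}$.
Hence $2f=0$ in homology.
The assignment $f\mapsto2$, $a_1\mapsto e$, $a_i\mapsto0$ for $i\ge2$ defines a homomorphism to~$\Z/4\Z$, hence $f\ne0$.
\end{proof}

\begin{mydef}
A knot together with an isotopy to a fibre inherits a framing from the fibration.
The {\it twisting} of such a Legendrian knot is the number of turns of~$\xi$ with respect to this framing.
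The {\it twisting number}~$t(\xi)$ is the largest non-positive integer that occurs as such a twisting.
\end{mydef}

Stabilisation lowers the twisting by one.
Thus if $t(\xi)<0$, then no twisting greater than~$t(\xi)$ occurs.

\subsection{Convex Surfaces and Solid Tori}

We will use the following facts, see~\cite{Gi91}, \cite[Section~3]{Ho1} and, for~(C5), \cite{El92}.
In all of them $F$ is a compact connected oriented surface whose boundary is Legendrian or empty.
\begin{enumerate}[(C1)]
\item
If the twisting of each boundary component relative to~$F$ is non-positive,
then $F$ can be made convex by a small isotopy fixing~$\dd F$.
The isotopy can be chosen to fix a collar of~$\dd F$
if this collar is ruled by closed Legendrian curves of negative twisting,
or if $\dd F$ consists of hyperbolic closed leaves.
\item
If $F$ is convex, then any singular foliation divided by its dividing set
becomes the characteristic foliation after an isotopy supported near~$F$.
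The characteristic foliation determines the germ of the contact structure along~$F$ up to isotopy.
Both statements hold relative to a collar of~$\dd F$.
\item
Let $F$ be convex and let $c\subset F$ be a simple closed curve that meets the dividing set transversely in $j$~points.
If every component of $F\setminus c$ meets the dividing set,
then $c$ can be realised as a Legendrian curve with twisting $-j/2$ relative to~$F$.
\item
Let $F$ be convex and not a sphere.
If the ambient structure is tight, then no dividing curve bounds a disc in~$F$.
Conversely, if no dividing curve bounds a disc, then the invariant structure on $F\times\R$ is tight.
\item
In a tight contact manifold, if $\dd F\ne\varnothing$,
then the total twisting $tb$ and the total rotation number~$r$ of~$\dd F$ relative to~$F$
satisfy $tb+|r|\le-\chi(F)$.
\end{enumerate}

Consider the solid torus $D\times S^1$.
A curve on a boundary-parallel torus has {\it slope} $a/b$ if $\psi$ and~$\theta$ have degrees $a$ and~$b$ along it.
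In this convention a fibre has slope~$0$ and a meridian has slope~$\infty$.
The next theorem collects results of~\cite{Gi00} and~\cite[Sections~4 and~5]{Ho1}, see also~\cite{Ka}.

\begin{thm}
\label{thm-solid}
Fix a germ of a contact structure along the boundary of $D\times S^1$
for which the boundary is convex with dividing curves of slope~$s$.
Consider the tight extensions of this germ up to isotopy relative to the boundary.
\begin{enumerate}[1)]
\item
If there is a tight extension, then $s\ne\infty$,
and the extension contains a boundary-parallel convex torus of every rational slope $s'\le s$.
\item
If there are two dividing curves and $s\in\Z$, then the tight extension is unique.
\item
Assume that there are two dividing curves and that $s=-1/(k+1)$ with $k\ge1$.
Then there are $k+1$ tight extensions.
Their relative Euler numbers on a meridian disc form an arithmetic progression with difference~$2$,
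and only the first and the last extension are universally tight.
Each extension contains a boundary-parallel convex torus with two dividing curves of slope~$-1/2$.
\item
Assume that the boundary is ruled by Legendrian meridians.
Two tight extensions are isotopic if they contain convex meridian discs
which are bounded by the same ruling curve and have isotopic dividing sets.
\end{enumerate}
\end{thm}

\section{Invariant and Tangent Contact Structures}

\label{sec-models}

\subsection{Invariant Structures and Multicurves}

\label{subsec-inv}

A contact form~$\alpha$ on~$V$ is {\it invariant} if in every chart
$$\alpha=u\,d\theta+\beta,$$
where $u$ is a function and $\beta$ is a $1$-form on the base.
The contact condition reads
\begin{equation}
\label{eq-inv}
u\,d\beta+\beta\wedge du>0.
\end{equation}
The local functions~$u$ define a section of the orientation line bundle of~$N$.
By~\eqref{eq-inv} this section vanishes transversely along a multicurve~$\Ga$.
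The fibres over~$\Ga$ are Legendrian with twisting~$0$.

\medskip
Away from~$\Ga$ we put $\lambda=\beta/u$.
Condition~\eqref{eq-inv} says that $d\lambda$ is a positive area form.
This form grows like~$u^{-2}$, hence
\begin{equation}
\label{eq-area}
\text{every region that borders on an arc of~$\Ga$ has infinite $d\lambda$-area.}
\end{equation}
A closed curve~$c$ disjoint from~$\Ga$ with $\int_c\lambda=2\pi m$, $m\in\Z$,
lifts to a closed Legendrian curve along which $\theta$ has degree~$-m$.

\begin{mydef}
A multicurve $\Ga\subset N$ is {\it characteristic}
if it is the zero set of a transverse section of the orientation line bundle,
or equivalently if its class in $H_1(N,\Z/2\Z)$ is dual to~$w$.
It is {\it essential} if none of its components bounds a disc.
\end{mydef}

A characteristic multicurve is non-empty and may have one-sided components.

\begin{prop}
\label{prop-inv}
Let $\Ga$ be a characteristic multicurve.
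\begin{enumerate}[1)]
\item
There is an invariant contact structure~$\xi_\Ga$ with multicurve~$\Ga$.
Any invariant structure whose multicurve is isotopic to~$\Ga$ is isotopic to~$\xi_\Ga$ or to~$-\xi_\Ga$.
\item
If $\Ga$ is not essential, then $\xi_\Ga$ is overtwisted.
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}[1)]
\item
For a fixed~$u$, condition~\eqref{eq-inv} is convex in~$\alpha$.
Choose a section~$u$ with zero set~$\Ga$ and regard it as a function on~$S$ with $u\circ\tau=-u$.
By a theorem of Lutz~\cite{Lu} there is an invariant contact form~$\alpha$ on~$\tilde V$ with $\alpha(\dd_\theta)=u$.
The deck transformation of $\tilde V\to V$ preserves the orientation and reverses~$\dd_\theta$,
so it takes $\alpha$ to another such form.
The average of the two forms descends to~$V$.

For uniqueness we lift an isotopy of~$N$ and assume that the two multicurves coincide.
The two sections then differ by a nowhere vanishing factor.
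After rescaling one of the forms, possibly by a negative function, the sections are equal.
Now convexity and Gray's theorem apply.
\item
Let $\gamma\subset\Ga$ bound an innermost disc~$\Delta$.
Since $w\ne0$, we have $\Ga\ne\gamma$.
Hence the region on the other side of~$\gamma$ contains an arc that joins $\gamma$ to another component of~$\Ga$.
Take a chart over a disc neighbourhood of the union of~$\Delta$ and this arc,
and consider the curves~$c$ in this neighbourhood that encircle~$\Delta$ and avoid~$\Ga$.
By~\eqref{eq-area} the integral $\int_c\lambda$ tends to~$-\infty$ as $c$ approaches~$\gamma$,
and to~$+\infty$ as a part of~$c$ approaches the other component.
So it vanishes for some~$c$.
The Legendrian lift of this curve bounds a section over a disc.
Along the lift both $\xi_\Ga$ and the section are transverse to the fibres, hence $tb=0$.
This violates~(C5).\qedhere
\end{enumerate}
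\end{proof}

\subsection{Tangent Structures and Gauss Maps}

\label{subsec-tan}

Let $ST^*N$ be the bundle of co-oriented lines in~$TN$ with its canonical contact structure and the induced orientation.

\begin{mydef}
Let $R\subset N$ be a subsurface.
A {\it Gauss map of degree~$n$} over~$R$ is an orientation-preserving local diffeomorphism $\rho:V_R\to ST^*R$
which covers~$\id_R$ and is $n$-to-$1$.
We denote by~$\xi_\rho$ the pull-back of the canonical contact structure
and call it {\it tangent of degree~$n$}.
\end{mydef}

Every contact structure with Legendrian fibres is of this form, the Gauss map being $v\mapsto dp(\xi_v)$.
In a chart over a disc we have
$$\xi_\rho=\ker\re\big(\exp(i\varphi)\,dz\big)=\ker(\cos\varphi\,dx-\sin\varphi\,dy),\qquad\dd_\theta\varphi>0.$$
Homotopies of Gauss maps will always be homotopies through Gauss maps.
By Gray's theorem they induce isotopies of the contact structures.

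\medskip
Replacing $\varphi-n\theta$ by its mean value on each fibre,
we deform any Gauss map to a {\it linear} one, for which $\dd_\theta\varphi=n$.
Two linear Gauss maps of degree~$n$ differ by a field of rotations of the fibres of~$ST^*R$.
Therefore, for compact~$R$, the homotopy classes of Gauss maps of degree~$n$ with a given germ along~$\dd R$
form, if there are any, a torsor over
$$H^1(R,\dd R;\Z^w)\cong H_1(R,\Z),$$
where $\Z^w$ is the orientation local system.
We write this action as $\rho\mapsto\rho+x$.

\begin{lem}
\label{lem-minus}
Let $\rho$ be a Gauss map over~$N$ and let $-\rho$ be the Gauss map of~$-\xi_\rho$.
Then $\rho$ and~$-\rho$ differ by the element of order two in $H_1(N,\Z)\cong\Z^{h-1}\oplus\Z/2\Z$.
\end{lem}

\begin{proof}
They differ by the rotation through~$\pi$, whose square is the identity.
If this field of rotations were null-homotopic,
it would lift to a section of the orientation line bundle with values in $\pi+2\pi\Z$.
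Such a section has no zeros, which is impossible.
\end{proof}

\begin{mydef}
Let $D\subset N$ be a disc and let $\rho$ be a Gauss map of degree~$n$ defined near~$\dd D$.
In a chart over~$D$ the angle~$\varphi$ is homotopic on~$\dd V_D$ to $n\theta+k\psi$ for some integer~$k$.
We call $k$ the {\it index} of~$D$.
\end{mydef}

Reversing the orientation of~$D$ changes the signs of $\varphi$, $\theta$ and~$\psi$, so the index is well defined.
It is additive for discs contained in a larger disc, and $\rho$ extends over~$D$ if and only if $k=0$.

\begin{lem}
\label{lem-index}
Let $D$ be a disc of index~$k$ for a Gauss map~$\rho$ of degree~$n$.
\begin{enumerate}[1)]
\item
The torus $\dd V_D$ is convex and has $2\gcd(n,k+1)$ dividing curves of slope $-n/(k+1)$.
\item
If $\rho$ is defined on the whole complement of~$D$, then $k=-\chi-ne$.
\item
A Gauss map of degree~$n$ over~$N$ exists if and only if $ne=-\chi$.
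\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}[1)]
\item
The torus is ruled by the fibres.
Its singular set is given by $\varphi+\psi\in\pi\Z$, and the dividing curves alternate with the singular curves.
\item
The composition of~$\rho$ with a section over the complement of~$D$ is a field of non-zero covectors.
Its Poincar\'e--Hopf index around~$\dd D$ is $-(k+ne)$, and this must be equal to~$\chi$.
\item
The complement of a disc retracts to a graph, so it carries Gauss maps of every degree.
It remains to apply part~2.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Orientation Cover}

The following statements about the bundle $\tilde V\to S$ were proved by Giroux,
see~\cite[Section~4]{Gi01} for the first part and~\cite[Sections~1--3]{Gi01} for the second.

\begin{thm}
\label{thm-giroux}
Consider an oriented circle bundle over a closed orientable surface of genus at least two.
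\begin{enumerate}[1)]
\item
An invariant contact structure with a non-empty essential multicurve is universally tight.
If two such structures are isotopic, then their multicurves are isotopic.
\item
A tangent contact structure is universally tight and has negative twisting number.
If two tangent structures are isotopic, then their Gauss maps are homotopic.
\end{enumerate}
\end{thm}

\begin{prop}
\label{prop-cover}
Let $\Ga,\Ga'$ be essential characteristic multicurves and let $\rho,\rho'$ be Gauss maps over~$N$.
\begin{enumerate}[1)]
\item
The structures $\pm\xi_\Ga$ and $\xi_\rho$ are universally tight, and $\xi_\rho$ is not isotopic to~$\pm\xi_\Ga$.
\item
If $\xi_{\Ga'}$ is isotopic to~$\pm\xi_\Ga$, then $\Ga'$ is isotopic to~$\Ga$.
\item
If $\xi_{\rho'}$ is isotopic to~$\xi_\rho$, then $\rho'$ is homotopic to~$\pm\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}[1)]
\item
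Lift to~$\tilde V$, apply Theorem~\ref{thm-giroux} and compare the twisting numbers.
\item
Choose a hyperbolic metric on~$N$.
Up to isotopy, an essential multicurve is given by disjoint simple closed geodesics with positive integer weights.
A two-sided geodesic of weight~$m$ stands for $m$ parallel copies.
A one-sided geodesic of weight~$m$ stands for $\lfloor m/2\rfloor$ copies of the boundary of its M\"obius neighbourhood,
together with the geodesic itself if $m$ is odd.
In both cases $m$ is the number of components of the lifted multicurve that are parallel to a given lift of the geodesic.
So the isotopy class of the lift to~$S$ determines the isotopy class in~$N$.
\item
By Theorem~\ref{thm-giroux} the difference of $\rho$ and~$\rho'$ lies in the kernel of $H^1(N,\Z^w)\to H^1(S,\Z)$.
The transfer shows that this kernel is annihilated by~$2$.
Now use Lemma~\ref{lem-minus}.\qedhere
\end{enumerate}
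\end{proof}

\subsection{Reversing the Co-Orientation}

It remains to compare $\xi$ with~$-\xi$.
For a tangent structure the cover~$\tilde V$ is of no help,
since there the rotation of the fibres through~$\pi/n$ is isotopic to the identity and takes $\xi$ to~$-\xi$.
We will use rotation numbers instead.
For a nowhere vanishing section~$X$ of~$\xi$ and an oriented Legendrian knot~$\La$,
let $r_X(\La)$ be the number of turns of the tangent vector of~$\La$ with respect to~$X$.

\begin{lem}
\label{lem-X}
Let $\phi$ be a diffeomorphism of~$V$ which is isotopic to the identity and takes $\xi$ to~$-\xi$.
Then $\xi$ has a nowhere vanishing section~$X$ such that
$$r_X(\phi(\La))=-r_X(\La)$$
for every oriented Legendrian knot~$\La$.
\end{lem}

\begin{proof}
Let $\phi_t$ be an isotopy from the identity to~$\phi$.
Choose a metric on~$V$ and a metric connection on~$TV$ that preserves~$\xi$.
Let $P_t$ be the parallel transport along the tracks of the isotopy.
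Then $G_t=(d\phi_t)^{-1}\circ P_t$ is a path of automorphisms of~$TV$ that starts at the identity.
The automorphism~$G_1$ preserves the planes of~$\xi$ and reverses both their orientation and their co-orientation.
We deform~$G_1$, keeping these properties, to an orthogonal automorphism~$G$.
At every point $G$ is the rotation through~$\pi$ about a line in~$\xi$.

Since $G$ is homotopic to the identity, it lifts to a section of the bundle of unit quaternions in $\R\oplus TV$.
A lift of a rotation through~$\pi$ is a unit vector on its axis.
Thus we obtain a unit section~$X$ of~$\xi$ with $GX=X$.
It follows that $d\phi(X)$ and $P_1X$ are homotopic as nowhere vanishing sections of~$\xi$ along~$\phi$.
The angle between $P_tX$ and $X\circ\phi_t$ is zero for $t=0$, so $P_1X$ is in turn homotopic to $X\circ\phi$.
Hence $\phi_*X$ is homotopic to~$X$.
The formula follows because $d\phi$ reverses the orientation of~$\xi$.
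\end{proof}

\begin{mydef}
A Legendrian knot $\La\subset V$ is {\it level}
if there is a non-contractible simple closed curve $c\subset N$ such that
\begin{enumerate}[(i)]
\item
$\La$ lies in the surface~$V_c$ and is transverse to the fibres of~$V_c$,
\item
$w$ vanishes on the loop~$p|_\La$,
\item
along~$\La$ the contact planes are either all tangent to~$V_c$ or all transverse to~$V_c$.
\end{enumerate}
\end{mydef}

In the next lemma we compare a knot with a distant translate in a covering space.
This device is familiar from~\cite{Ka} and~\cite{Gi01}.

\begin{lem}
\label{lem-level}
In the situation of Lemma~\ref{lem-X} assume that $\xi$ is universally tight.
Then $r_X(\La)=0$ for every level knot~$\La$.
\end{lem}

\begin{proof}
Let $A\to N$ be the covering that corresponds to the loop~$p|_\La$.
By~(ii) the surface~$A$ is an open annulus.
In the induced bundle over~$A$ the knot~$\La$ lifts to a section over a core circle~$\hat c$.
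We trivialise the bundle so that this section is $\theta=0$ and pass to the covering $A\times\R$ of~$V$, which is tight.
The curves $\La_j=\hat c\times\{2\pi j\}$ are Legendrian lifts of~$\La$, so they all have the rotation number~$r_X(\La)$.
By~(iii) both boundary components of the annulus $B_j=\hat c\times[0,2\pi j]$ have twisting~$0$ relative to~$B_j$.

Lift the isotopy~$\phi_t$ to $A\times\R$ and cut it off.
We obtain a compactly supported diffeomorphism~$\hat\phi$ that covers~$\phi$ near~$\La_0$.
For large~$j$ it is the identity near~$\La_j$.
The annulus $\hat\phi(B_j)$ then has the Legendrian boundary components $\hat\phi(\La_0)$ and~$\La_j$,
again with twisting~$0$.
By~(C5) their rotation numbers are equal, that is $r_X(\phi(\La))=r_X(\La)$.
Comparing with Lemma~\ref{lem-X} we get $r_X(\La)=0$.
\end{proof}

\begin{thm}
\label{thm-conj}
Let $\xi=\xi_\rho$ for a Gauss map~$\rho$ over~$N$, or $\xi=\xi_\Ga$ for an essential characteristic multicurve~$\Ga$.
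Then $\xi$ is not isotopic to~$-\xi$.
\end{thm}

\begin{proof}
Assume the contrary and let $X$ be given by Lemma~\ref{lem-X}.
\begin{enumerate}[$\bullet$]
\item
Let $\xi=\xi_\rho$.
The tangent lines of the fibres form a line bundle $\ell\subset\xi$ with $w_1(\ell)=p^*w$.
The angle from $X$ to~$\ell$ is a map $V\to\R/\pi\Z$.
Its class $a\in H^1(V,\Z)$ reduces to~$p^*w$ modulo~$2$, and $a(f)=0$ by Lemma~\ref{lem-fibre}.
Take a one-sided simple closed curve $c\subset N$ and a section~$\tilde c$ over~$c$.
Then $a(\tilde c)$ is odd.

The points at which $\xi$ is tangent to the Klein bottle~$V_c$ form Legendrian curves transverse to the fibres.
Let $\La$ be one of them.
The co-orientation of~$\xi$ co-orients $c$ along~$\La$, so $\La$ covers $c$ with even degree $2m\ne0$.
Thus $\La$ is level.
Its tangent vector never lies in~$\ell$, and its class is $2m[\tilde c]$ modulo~$f$.
Therefore
$$r_X(\La)=\tfrac12\,a(\La)=m\cdot a(\tilde c)\ne0,$$
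in contradiction to Lemma~\ref{lem-level}.
\item
Let $\xi=\xi_\Ga$.
Since $\chi<0$, some component~$Q$ of $N\setminus\Ga$ has $\chi(Q)<0$.
The open surface~$Q$ is orientable.
Choose a chart over~$Q$ and a nowhere vanishing vector field~$Y$ on~$Q$.
Over~$Q$ the projection identifies $\xi$ with~$TQ$,
so the angle from $Y$ to~$X$ defines a class $a\in H^1(Q\times S^1,\Z)$.

Let $c_1,\dots,c_q$ be curves around the ends of~$Q$, oriented as the boundary of a compact core,
and let $W(c_i)$ be the number of turns of the tangent vector of~$c_i$ with respect to~$Y$.
By~\eqref{eq-area} we can move $c_i$ towards its end so that $\int_{c_i}\lambda=2\pi m$
for any sufficiently large integer~$m$.
The Legendrian lift of~$c_i$ is then level, and Lemma~\ref{lem-level} gives
$$W(c_i)=a(c_i\times\{0\})-m\cdot a(\{*\}\times S^1)\quad\text{for all large}~m.$$
Hence $W(c_i)=a(c_i\times\{0\})$.
The curves~$c_i$ together bound, so that $\sum W(c_i)=0$.
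On the other hand $\sum W(c_i)=\chi(Q)<0$ by the Poincar\'e--Hopf theorem.\qedhere
\end{enumerate}
\end{proof}

\section{Normal Forms of Tight Contact Structures}

\label{sec-normal}

We follow the scheme used in~\cite{Gi01, Ho2} for an orientable base:
the structure is first normalised over a graph whose complement is a disc, and then the remaining solid torus is examined.

\subsection{From Zero Twisting to Invariant Structures}

\begin{thm}
\label{thm-zero}
A tight contact structure~$\xi$ on~$V$ with $t(\xi)=0$
is isotopic to~$\pm\xi_\Ga$ for an essential characteristic multicurve~$\Ga$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop-inv} it is enough to make $\xi$ invariant.

\medskip
We start with a neighbourhood of a graph.
After an isotopy some fibre is Legendrian with twisting~$0$, and $\xi=\ker(x\,d\theta-dy)$ near this fibre.
Let $I$ be a short segment of the line $x=0$.
Choose $h$ disjoint arcs with end points in the interior of~$I$, parallel to the line $y=x$ near these points,
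such that the complement of the graph~$K$ formed by~$I$ and the arcs is an open disc.

Let $A$ be the annulus over one of the arcs and let $s$ be a parameter on the arc.
The boundary of~$A$ consists of hyperbolic closed leaves.
Using~(C1) we make $A$ convex.
Its dividing set does not meet~$\dd A$, so by~(C4) it consists of core circles, which we may take to be fibres.
These circles divide a foliation of the form $u(s)\,d\theta+b(s)\,ds$ that agrees with the given one near~$\dd A$:
take for~$u$ a function which has one simple zero in each component of their complement
and whose derivative changes sign exactly at the circles.
By~(C2) we may assume that this is the characteristic foliation.

Let $\nu$ be a coordinate on~$N$ transverse to the arc. For the invariant form
$$(u+\nu u_1)\,d\theta+(b+\nu b_1)\,ds+b_2\,d\nu$$
the contact condition along~$A$ is
$$u(b_2'-b_1)+bu_1-b_2u'>0.$$
We can satisfy it, keeping the given form near~$\dd A$,
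by choosing first $u_1$ and~$b_2$ near the zeros of~$u$ and then $b_1$ elsewhere.
By~(C2) we may now assume that $\xi$ is invariant over an open regular neighbourhood~$U$ of~$K$.

\medskip
Next we choose a convenient boundary torus.
Take a chart over $N\setminus K$ and write $\xi=\ker(u\,d\theta+\beta)$ over $U\setminus K$.
Let $c$ be a core curve of the annulus $U\setminus K$ which is transverse to $\Ga=\{u=0\}$.
The curve~$\Ga$ continues beyond the ends of~$I$, so we may assume that $c\cap\Ga\ne\varnothing$.
Along~$\Ga$ the line field $\ker\beta$ is transverse to~$\Ga$,
and we arrange that $c$ is tangent to it at the points of $c\cap\Ga$.
Then $\lambda=\beta/u$ restricts to a smooth form on~$c$.
Pushing an arc of $c\setminus\Ga$ to one side or the other increases or decreases $\int_c\lambda$ by the area swept out.
By~\eqref{eq-area} we can achieve $\int_c\lambda=0$.
After a change of the chart, the contact form restricts to $u\,d\theta$ on~$V_c$.
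Thus $V_c$ is a convex torus ruled by Legendrian meridians, and its dividing curves alternate with the fibres over $c\cap\Ga$.

\medskip
Finally let $D\subset N\setminus K$ be the disc bounded by~$c$.
Make $D\times\{0\}$ convex.
By~(C4) its dividing set is a system of arcs, and we may assume that the end points are the points of $c\cap\Ga$.
Extend $u$ from a neighbourhood of~$c$ to~$D$ so that it vanishes transversely exactly along these arcs.
Extend $\beta$ to a neighbourhood of the arcs so that \eqref{eq-inv} holds.
For small $\varepsilon>0$, the integral of~$\lambda$ over the boundary of each component of $D\cap\{|u|\ge\varepsilon\}$
is positive by~\eqref{eq-area}.
Hence $\lambda$ extends over these components with $d\lambda>0$.

We have constructed an invariant contact structure on~$V_D$ that agrees with~$\xi$ near the boundary
and has the same dividing set on a meridian disc.
It is tight by~(C4), applied to the covering $D\times\R$.
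By part~4 of Theorem~\ref{thm-solid} it is isotopic to~$\xi$ relative to the boundary.
\end{proof}

\subsection{From Negative Twisting to Gauss Maps}

In this subsection $\xi$ is a tight contact structure on~$V$ with $t(\xi)=-n<0$.

\begin{lem}
\label{lem-germ}
Let $c\subset N$ be an arc or a two-sided simple closed curve with parameter~$s$.
Assume that the characteristic foliation of~$V_c$ is given by $a(s,\theta)\,ds$,
where $a$ has exactly $2n$ zeros on each fibre, all of them simple.
If $c$ is an arc, assume also that $\xi$ is tangent near its ends.
Then $\xi$ becomes tangent of degree~$n$ near~$c$ after an isotopy which is supported near~$V_c$ and fixed near~$\dd V_c$.
\end{lem}

\begin{proof}
Let $\nu$ be a coordinate transverse to~$c$.
The form $a\,ds+b\,d\nu$ is contact if and only if $b\,\dd_\theta a-a\,\dd_\theta b>0$.
On a single fibre we can write $a=q\cos\varphi$ with $q>0$ and $\dd_\theta\varphi>0$, and then $b=-q\sin\varphi$ is a solution.
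The inequality is linear in~$b$ and contains no derivatives with respect to~$s$.
So a partition of unity on~$c$ gives a solution that agrees with the given one near the ends.
It remains to apply~(C2).
\end{proof}

\begin{lem}
\label{lem-arc}
Let $\xi$ be tangent of degree~$n$ near a compact subsurface $R\subset N$.
Let $c$ be a simple arc which meets~$R$ exactly in its end points and is transverse to~$\dd R$.
Then $\xi$ becomes tangent of degree~$n$ near $R\cup c$
after an isotopy which is supported near~$V_c$ and fixed over~$R$.
\end{lem}

\begin{proof}
Using~(C1) we make the annulus~$V_c$ convex.
The dividing set has $2n$ end points on each boundary component.
Let $j$ be the number of dividing arcs that run from one boundary component to the other.
If $j<2n$, then there are boundary-parallel arcs on both sides,
and some core circle meets the dividing set in exactly $j$~points.
By~(C3) we obtain a Legendrian knot isotopic to a fibre with twisting $-j/2>-n$, which is impossible.
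Hence $j=2n$, and by~(C4) there are no other dividing curves.
We make the $2n$ arcs transverse to the fibres.
They then divide a foliation as in Lemma~\ref{lem-germ}, which we realise using~(C2).
\end{proof}

\begin{thm}
\label{thm-neg}
Let $k=-\chi-ne$. One of the following holds:
\begin{enumerate}[1)]
\item
We have $k=0$, and $\xi$ is isotopic to~$\xi_\rho$ for a Gauss map~$\rho$ of degree~$n$ over~$N$.
\item
We have $n=1$ and $k\ge1$.
After an isotopy there are $k$ disjoint discs, each of index~$1$,
such that $\xi$ is tangent of degree~$1$ near the closure of their complement.
\end{enumerate}
\end{thm}

\begin{proof}
After an isotopy some fibre is Legendrian with twisting~$-n$, and $\xi=\ker\re(\exp(in\theta)\,dz)$ near this fibre.
Applying Lemma~\ref{lem-arc} to $h$ arcs, we make $\xi$ tangent of degree~$n$ outside a disc~$D$.
By Lemma~\ref{lem-index} this disc has index~$k$, and the slope of~$\dd V_D$ is $s=-n/(k+1)$.
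Since $\xi$ is tight, $k\ne-1$.

Suppose that $s\ge1-n$.
By Theorem~\ref{thm-solid} the solid torus~$V_D$ contains a boundary-parallel convex torus of slope $1-n$.
A curve on it parallel to the dividing curves can be made Legendrian by~(C3).
This curve is isotopic to a fibre and has twisting $1-n$, which is impossible.
Hence $s<1-n$.
This excludes $k\le-2$, where $s>0$.
It also excludes the case $k\ge1$, $n\ge2$, where $s\ge-n/2\ge1-n$.

\medskip
If $k=0$, then the Gauss map extends over~$D$.
The resulting structure~$\xi_\rho$ is tight by Proposition~\ref{prop-cover},
so it is isotopic to~$\xi$ by part~2 of Theorem~\ref{thm-solid}.

\medskip
Now let $n=1$.
For $k=1$ there is nothing left to prove, so let $k\ge2$.
By part~3 of Theorem~\ref{thm-solid} there is a boundary-parallel convex torus in~$V_D$
with two dividing curves of slope~$-1/2$.
Using~(C2) we rule it by Legendrian curves of slope~$0$, each of which meets the dividing set twice.
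After an isotopy inside~$V_D$ this torus is $\dd V_{D_1}$ for a disc $D_1\subset D$, and the ruling curves are the fibres.
By Lemma~\ref{lem-germ} we can make $\xi$ tangent of degree~$1$ near~$\dd D_1$.
By Lemma~\ref{lem-index} the index of~$D_1$ is~$1$.
Join $\dd D_1$ to~$\dd D$ by an arc and apply Lemma~\ref{lem-arc}.
What remains of $D\setminus D_1$ is a disc of index $k-1$, and we conclude by induction.
\end{proof}

\section{Classification of Tight Contact Structures}

\label{sec-class}

\subsection{Tangent Structures with Singular Discs}

In this subsection we assume that $k=-\chi-e\ge1$.
Let $B\subset\C$ be the closed unit disc and let
$$\eta_j=\re\big(z^j\exp(i\theta)\,dz\big),\qquad\kappa(z,\theta)=(\bar z,-\theta).$$
Near the boundary of $B\times S^1$ the form~$\eta_j$ defines a tangent structure of degree~$1$ for which $B$ has index~$j$.
For an extension~$\zeta$ of this germ let $\eu(\zeta)$ be its Euler number on $B\times\{0\}$
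relative to the section~$\dd_\theta$.

\medskip
The bundle map~$\kappa$ preserves~$\eta_j$ and reverses the orientation of the meridian disc,
hence $\eu(\kappa^*\zeta)=-\eu(\zeta)$.
By part~3 of Theorem~\ref{thm-solid} the values of~$\eu$ on the tight extensions are therefore $-j,-j+2,\dots,j$.
For $j=1$ we fix a tight extension~$\zeta_+$ with $\eu(\zeta_+)=1$ and put $\zeta_-=\kappa^*\zeta_+$.

\begin{mydef}
A {\it configuration} $(\Phi,\rho)$ consists of
\begin{enumerate}[$\bullet$]
\item
bundle maps $\Phi_i:B\times S^1\to V_{D_i}$, $i=1,\dots,k$, where $D_1,\dots,D_k$ are disjoint discs in~$N$,
\item
a Gauss map~$\rho$ of degree~$1$ over the closure~$R$ of the complement of the discs,
such that $\Phi_i^*\xi_\rho$ is given by~$\eta_1$ along the boundary.
\end{enumerate}
We denote by $\xi(\Phi,\rho)$ the contact structure
which is equal to $\xi_\rho$ over~$R$ and to $(\Phi_i)_*\zeta_+$ over~$D_i$.
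\end{mydef}

\begin{lem}
\label{lem-config}
\begin{enumerate}[1)]
\item
A tight contact structure with $t(\xi)=-1$ is isotopic to some $\xi(\Phi,\rho)$.
\item
Fix~$\Phi$. Then every $\xi(\Phi',\rho')$ is isotopic to $\xi(\Phi,\rho)$ for some~$\rho$.
\item
All structures $\xi(\Phi,\rho)$ are contactomorphic.
\item
The structures $\xi(\Phi,\rho)$ are not universally tight.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}[1)]
\item
Take the discs given by Theorem~\ref{thm-neg} and choose any~$\Phi_i$.
Since $D_i$ has index~$1$, a homotopy of the Gauss map near~$\dd D_i$ brings it to the form~$\eta_1$.
Over~$D_i$ the structure is now isotopic to $\zeta_+$ or to~$\zeta_-$.
In the second case we replace $\Phi_i$ by $\Phi_i\circ\kappa$.
\item
The surface~$N$ is connected and non-orientable.
Hence any two ordered systems of $k$ disjoint embeddings of~$B$ are ambient isotopic,
with no condition on orientations.
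Two bundle maps over the same embedding differ by a map $B\to SO(2)$, which is null-homotopic.
So an isotopy of~$V$ through bundle maps takes $\Phi'$ to~$\Phi$.
\item
For $x\in H_1(R,\Z)\cong H^1(R,\dd R;\Z^w)$ let $G_x$ be a bundle map over~$\id_N$
which is the identity near the discs and rotates the fibres over~$R$ according to the class~$x$.
As the degree is~$1$, we have
\begin{equation}
\label{eq-gauge}
G_x^*\,\xi(\Phi,\rho)=\xi(\Phi,\rho+x)
\end{equation}
up to isotopy. Together with part~2 this proves the claim.
\item
Orient the universal cover of~$N$.
The embedding $B\to D_1$ has lifts that preserve the orientation and lifts that reverse it.
Choose a disc~$\Delta$ in the universal cover which contains one lift of each kind
and meets no other lift of any~$D_i$.
Then $\Delta$ has index~$2$, and the contact structure over~$\Delta$ has $\eu=1-1=0$.
By part~3 of Theorem~\ref{thm-solid} this solid torus is not universally tight.
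Its universal cover embeds into the universal cover of~$V$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Winding Numbers and the Motion of a Singular Disc}

Fix a configuration $(\Phi,\rho)$ and let
$$H=\{x\in H_1(R,\Z)\mid\xi(\Phi,\rho+x)~\text{is isotopic to}~\xi(\Phi,\rho)\}.$$
By~\eqref{eq-gauge} and Lemma~\ref{lem-config}, the abelian group $H_1(R,\Z)$ acts transitively
on the isotopy classes of the structures defined by configurations, and $H$ is the stabiliser.

\begin{prop}
\label{prop-H}
The subgroup~$H$ is the kernel of $w:H_1(R,\Z)\to\Z/2\Z$.
The two resulting isotopy classes are not homotopic as plane fields.
\end{prop}

\begin{proof}
We first show that $[\dd D_i]\in H$.
Rotate the fibres near~$D_i$ through the angle $2\pi t$, $0\le t\le1$, and cut this isotopy off in an annulus around~$D_i$.
It ends at~$G_x$ with $x=\pm[\dd D_i]$, so this map is isotopic to the identity.

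\medskip
Next we show that $[\gamma]\in H$ for every two-sided simple closed curve~$\gamma$ in the interior of~$R$.
Sliding a parallel copy of~$\gamma$ over~$D_1$ along an arc, we obtain a curve~$\gamma'$
such that $\gamma$ and~$\gamma'$ bound an annulus which contains~$D_1$ and no other disc.
Orient $\gamma$ and~$\gamma'$ in parallel.
Let $A$ be a slightly larger annulus and extend $\Phi_1$ to a chart over~$A$.
Over $A\cap R$ the homotopy class of~$\rho$ is determined by that of the covector field $\omega=\rho(\,\cdot\,,0)$.
For a curve $b\subset A\cap R$ let $W(b)$ be the number of turns of its tangent vector with respect to~$\omega$.
The field~$\omega$ has Poincar\'e--Hopf index~$-1$ around~$D_1$, hence
\begin{equation}
\label{eq-W}
W(\gamma)-W(\gamma')=\pm1.
\end{equation}

Consider the product of Dehn twists $\delta=T_\gamma T_{\gamma'}^{-1}$.
It is isotopic to the identity in~$A$ relative to~$\dd A$.
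So $\delta\times\id$ extends to a bundle map of~$V$ which is isotopic to the identity and is the identity over all discs.
It takes $\xi(\Phi,\rho)$ to $\xi(\Phi,\rho+x)$, where $x$ is the difference between $\delta_*\omega$ and~$\omega$.
In particular $x\in H$.
For an arc~$b$ that crosses $\gamma$ once we have $W(T_\gamma b)=W(b)\pm W(\gamma)$,
with the sign given by the direction of the crossing (compare~\cite{HJ}).
The same holds for~$\gamma'$. Therefore
$$\pm x=W(\gamma)[\gamma]-W(\gamma')[\gamma'].$$
Since $[\gamma]-[\gamma']=\pm[\dd D_1]$, equation~\eqref{eq-W} shows that $x\equiv\pm[\gamma]$ modulo~$[\dd D_1]$.
Thus $[\gamma]\in H$.

\medskip
Represent $R$ as a sphere with $k$ holes and $h$ cross-caps with cores $c_1,\dots,c_h$.
The kernel of~$w$ is generated by the classes~$[\dd D_i]$, the classes $2[c_i]$ of the curves around the cross-caps,
and the classes $\pm[c_i]\pm[c_j]$ of simple curves through two cross-caps.
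All these curves are two-sided, hence $\ker w\subset H$.
So there are at most two isotopy classes.

\medskip
It remains to find two configurations with non-homotopic plane fields.
Let $\xi=\xi(\Phi,\rho)$ and let $\xi'$ be obtained by replacing $\Phi_1$ with $\Phi_1\circ\kappa$,
that is $\zeta_+$ with~$\zeta_-$ over~$D_1$.
The two structures agree outside~$V_{D_1}$.
Their primary difference class in $H^2(V_{D_1},\dd V_{D_1};\Z)\cong\Z$ is half the difference of their relative Euler classes,
so it is a generator.
Its image in $H^2(V,\Z)$ is the first obstruction to a homotopy between $\xi$ and~$\xi'$.
This image is Poincar\'e dual to~$f$ and does not vanish by Lemma~\ref{lem-fibre}.
\end{proof}

\begin{rem}
Over an orientable base the number of discs filled with~$\zeta_+$ is an invariant.
It takes the values $0,\dots,k$ and accounts for the growing number of classes in~\cite{Ho2}.
On a non-orientable base a disc carried through a cross-cap returns with the opposite sign,
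and Proposition~\ref{prop-H} shows that exactly one invariant with values in~$\Z/2\Z$ survives.
\end{rem}

\begin{prop}
\label{prop-stein}
If $e<-\chi$, then $V$ carries a Stein fillable contact structure with twisting number~$-1$.
\end{prop}

\begin{proof}
The manifold~$V$ is the oriented boundary of the disc bundle over~$N$ with Euler number~$e$.
This disc bundle has a standard handle decomposition with one $0$-handle, $h$ $1$-handles
and one $2$-handle whose co-core is a fibre.
For $e\le-\chi$ the attaching circle has a Legendrian realisation which makes this a Stein handlebody,
see~\cite{Go} and~\cite[Exercise~11.2.5]{GS}.
Let $\xi$ be the induced contact structure on~$V$.
A small Legendrian meridian of the attaching circle with $tb=-1$ is isotopic to a fibre of~$V$ and has twisting~$-1$.
On the other hand, a Legendrian knot that bounds a smooth disc in a Stein domain
has twisting at most~$-1$ with respect to the framing of that disc, see~\cite{AM, LM}.
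Applied to the fibres of the disc bundle, this gives $t(\xi)=-1$.
\end{proof}

\subsection{Enumeration of Tight Contact Structures}

Recall that $N$ is a closed non-orientable surface of genus $h\ge3$, that $\chi=2-h$,
and that $V\to N$ is an oriented circle bundle with Euler number~$e$.
We can now state the classification up to isotopy.

\begin{thm}
\label{thm-main}
Every tight contact structure on~$V$ belongs, up to isotopy, to exactly one of the following families.
\begin{enumerate}[1)]
\item
The invariant structures~$\pm\xi_\Ga$.
Each isotopy class of essential characteristic multicurves~$\Ga$ gives exactly two isotopy classes,
and different classes of multicurves give different pairs.
These structures exist for all~$e$ and are universally tight.
\item
The tangent structures~$\xi_\rho$.
They exist if and only if $ne=-\chi$ for a positive integer~$n$, and they are universally tight.
Their isotopy classes correspond bijectively to the homotopy classes of Gauss maps
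and form a torsor over $H_1(N,\Z)\cong\Z^{h-1}\oplus\Z/2\Z$.
\item
The structures $\xi(\Phi,\rho)$.
They exist if and only if $e<-\chi$, and they are virtually overtwisted and Stein fillable.
They form exactly two isotopy classes, which are contactomorphic but not homotopic as plane fields.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems~\ref{thm-zero} and~\ref{thm-neg} and Lemma~\ref{lem-config},
every tight structure is isotopic to a structure in one of the three families.
The first two families are universally tight and disjoint by Proposition~\ref{prop-cover}.
The third family is disjoint from them by part~4 of Lemma~\ref{lem-config}.
\begin{enumerate}[1)]
\item
This follows from Propositions~\ref{prop-inv} and~\ref{prop-cover} and Theorem~\ref{thm-conj}.
\item
The existence criterion is part~3 of Lemma~\ref{lem-index}.
Homotopic Gauss maps give isotopic structures.
Conversely, let $\xi_{\rho'}$ be isotopic to~$\xi_\rho$.
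By Proposition~\ref{prop-cover} the map~$\rho'$ is homotopic to $\rho$ or to~$-\rho$,
and Theorem~\ref{thm-conj} rules out the second possibility.
\item
By Proposition~\ref{prop-stein} and Lemma~\ref{lem-config} one of these structures is Stein fillable, hence all of them are.
Stein fillable structures are tight, see~\cite{El92}.
Not being universally tight, they are virtually overtwisted.
The number of classes is given by Proposition~\ref{prop-H}.\qedhere
\end{enumerate}
\end{proof}

To pass from isotopy to diffeomorphism we need higher spin structures.
A conformal structure on~$N$ makes $S$ a Riemann surface of genus $g=h-1$
and $\tau$ an anti-holomorphic involution without fixed points.

\begin{mydef}
An {\it $n$-spin bundle} on $(S,\tau)$ is a holomorphic line bundle $L\to S$
such that $L^{\otimes n}$ is isomorphic to the canonical bundle,
together with an anti-holomorphic, fibrewise anti-linear involution of~$L$ that covers~$\tau$.
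\end{mydef}

Natanzon and Pratoussevitch showed that these bundles correspond bijectively to real $n$-Arf functions,
which are $\Z/n\Z$-valued functions on the simple closed curves in~$S$, see~\cite{NP1}.
Two bundles are {\it topologically equivalent} if their Arf functions correspond
under an orientation-preserving homeomorphism of~$S$ that commutes with~$\tau$.
For even~$n$ the {\it Arf invariant} of~$L$ is the parity of the theta characteristic~$L^{\otimes n/2}$.
We need the following special case of the classification in~\cite{NP2}:

\begin{thm}
\label{thm-NP}
Let $\tau$ have no fixed points, let $g\ge2$, and let $n\ge2$ divide $g-1$.
For odd~$n$ the $n$-spin bundles on $(S,\tau)$ form one class of topological equivalence.
For even~$n$ they form two classes, which are distinguished by the Arf invariant.
\end{thm}

We call contact structures $\xi$ and~$\xi'$ on~$V$ {\it equivalent}
if some diffeomorphism takes $\xi$ to~$\pm\xi'$.

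\begin{thm}
\label{thm-diffeo}
The equivalence classes of tight contact structures on~$V$ are as follows:
\begin{enumerate}[1)]
\item
There is one class for each essential characteristic multicurve up to diffeomorphisms of~$N$.
\item
If $ne=-\chi$ with $n\ge1$, there is one class of tangent structures for odd~$n$, and there are two for even~$n$.
\item
If $e<-\chi$, there is one virtually overtwisted class.
\end{enumerate}
\end{thm}

\begin{proof}
An equivalence preserves the orientation of~$V$.
By a theorem of Waldhausen~\cite{Wa} it is isotopic to a fibre-preserving diffeomorphism, and hence to a bundle map.
Bundle maps preserve each of the three families in Theorem~\ref{thm-main}.
\begin{enumerate}[1)]
\item
A bundle map over a diffeomorphism~$\delta$ of~$N$ takes $\pm\xi_\Ga$ to $\pm\xi_{\delta(\Ga)}$,
and every~$\delta$ lifts to a bundle map.
It remains to apply Theorem~\ref{thm-main}.
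\item
For $n=1$ every Gauss map is a contactomorphism onto~$ST^*N$.
Let $n\ge2$.
The bundle~$\tilde V$ is the circle bundle of a complex line bundle $L\to S$,
and the deck transformation extends to an anti-linear involution of~$L$.
Taking real parts identifies the circle bundle of the canonical bundle~$K_S$ with~$ST^*S$.
A linear Gauss map of degree~$n$ over~$N$ is therefore the same as an isomorphism $L^{\otimes n}\to K_S$,
up to a positive function, that respects the involutions.
It makes $L$ an $n$-spin bundle on $(S,\tau)$, and homotopic Gauss maps give isomorphic $n$-spin bundles.

Conversely, for an $n$-spin bundle the holomorphic isomorphism $L^{\otimes n}\to K_S$ that respects the involutions
is unique up to a real constant.
So the bundle determines a circle bundle over~$N$ together with a pair of Gauss maps~$\pm\rho$.
By Lemma~\ref{lem-index} this circle bundle has Euler number~$e$, hence it is isomorphic to~$V$.

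By Theorem~\ref{thm-main}, the structures $\xi_\rho$ and~$\xi_{\rho'}$ are equivalent if and only if
some bundle map takes $\rho$ to a Gauss map homotopic to~$\pm\rho'$.
Every diffeomorphism of~$N$ has a unique orientation-preserving lift to~$S$,
so this holds if and only if the two $n$-spin bundles are topologically equivalent.
Since $n$ divides $-\chi=g-1$, Theorem~\ref{thm-NP} applies.
\item
This is part~3 of Lemma~\ref{lem-config}.\qedhere
\end{enumerate}
\end{proof}

\end{document}
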